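\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IT}{\int_{\Omega_T}}
\newcommand{\IO}{\int_{\Omega}}

\title{The gelation threshold for the discrete coagulation-fragmentation equations with diffusion and strong fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strong fragmentation has to be to prevent gelation in the diffusive coagulation-fragmentation system. Suppose that the coagulation rates have homogeneity at most $\lambda$ and grow at most linearly in each variable, and that clusters of size $i$ break at rate at least $i^\gamma$, $\gamma>1$, and diffuse at a bounded rate of order at least $i^{-\delta}$. If $\lambda+\delta<\gamma$, then in every dimension every datum of finite mass has a global solution that conserves mass for almost every time. This was known for $\delta=0$ in dimension at most two, for convergent diffusion rates and under further assumptions on the data. The exponent is optimal in dimension at least two: if $\lambda>1$ and $\lambda+\delta>\gamma$, local conservation of mass can fail instantly, even when the homogeneous model does not gel. For diffusion rates with a positive limit, we also prove creation of all moments in every dimension.
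\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth bounded domain of $\R^N$ with unit normal $\nu$, and let $\Omega_T=[0,T]\times\Omega$. We study clusters that diffuse in $\Omega$, merge in pairs and break up. The concentration $c_i(t,x)\ge0$ of clusters of size $i\in\N^*$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tc_i-d_i\Delta c_i=Q_i(c)+F_i(c)&&\text{on }\Omega_T,\\
&\nabla c_i\cdot\nu=0&&\text{on }[0,T]\times\partial\Omega,\\
&c_i(0,\cdot)=c_i^{in}\ge0&&\text{on }\Omega,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
Q_i=Q_i^+-Q_i^-&=\frac12\sum_{j<i}a_{i-j,j}c_{i-j}c_j-\sum_{j\ge1}a_{i,j}c_ic_j,\\
F_i=F_i^+-F_i^-&=\sum_{j>i}B_j\beta_{j,i}c_j-B_ic_i.
\end{align*}
Here $a_{i,j}$ is the coagulation rate, $B_i$ is the fragmentation rate, and $\beta_{i,j}$ is the mean number of fragments of size $j$ of a cluster of size $i$. We always assume that $d_i>0$, that the other coefficients are nonnegative, and that
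\[
a_{i,j}=a_{j,i},\qquad B_1=0,\qquad \sum_{j<i}j\beta_{i,j}=i\quad(i\ge2).
\]
We write
\[
\rho_k=\sum_ii^kc_i,\qquad \rho_k^{in}=\sum_ii^kc_i^{in},\qquad P=\sum_iid_ic_i,\qquad M=\IO\rho_1^{in}.
\]
Formally $\partial_t\rho_1=\Delta P$, so the total mass stays equal to $M$. This law can fail because mass escapes to infinite size, which is called gelation. We use the weak solutions of \cite{LM}, and single out those for which the law holds.

\begin{definition}
Let $M<\infty$. A weak solution on $[0,T]$ is a sequence of nonnegative functions $c_i\in\mathcal C([0,T];L^1(\Omega))$ such that $Q_i^-,F_i^+\in L^1(\Omega_T)$, $\IO\rho_1(t)\le M$ for all $t$, and
\[
c_i(t)=e^{td_i\Delta}c_i^{in}+\int_0^te^{(t-s)d_i\Delta}(Q_i+F_i)(s)\,ds,
\]
where $e^{t\Delta}$ is the Neumann heat semigroup. It is conservative if, for almost every $t$,
\begin{equation}\label{cons}
\IO\rho_1(t)\varphi=\IO\rho_1^{in}\varphi+\int_0^t\!\IO P\Delta\varphi
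\end{equation}
for all $\varphi\in\mathcal C^2(\overline\Omega)$ with $\nabla\varphi\cdot\nu=0$ on $\partial\Omega$. In particular $\IO\rho_1(t)=M$ for almost every $t$. A global solution is one defined for all $t\ge0$ that has these properties for every $T$.
\end{definition}

Without the space variable, it is classical that strong fragmentation prevents gelation for superlinear coagulation rates \cite{Cos,ELMP}. With diffusion, most results concern sublinear rates. See \cite{CDF,BDF}, and \cite{HR,CDF2} for diffusion rates that tend to zero. Recently Bouton \cite{Bou} reached $a_{i,j}\le C(i+j)$ for $N\le2$ and $\inf d_i>0$. Shindin \cite{Shi} constructed global classical solutions of the continuous model with vanishing diffusion, for sublinear rates dominated by fragmentation.

For superlinear rates with diffusion and strong fragmentation, the best result we know is due to Breden \cite[Theorem 1.2]{Bre}. It assumes
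\begin{equation}\label{power}
a_{i,j}\le C_Q(i^\alpha j^\beta+i^\beta j^\alpha),\quad 0\le\alpha,\beta\le1,\qquad B_i\ge C_Fi^\gamma\quad(i\ge2),
\end{equation}
with $\gamma\ge1$ and $\alpha+\beta<\gamma$, and
\begin{equation}\label{KF}
K_i^F:=\sup_{j>i}\frac{B_j\beta_{j,i}}{j}<\infty\qquad\text{for all }i.
\end{equation}
It also assumes that $N\le2$, that $d_i\to d_\infty\in(0,\infty)$, and that $c_i^{in}\in L^\infty(\Omega)$, $\rho_1^{in}\in L^p(\Omega)$ for all $p<\infty$, and $\rho_k^{in}\in L^1(\Omega)$ for a suitable $k>1$. It gives a weak solution which creates higher moments, and it deduces that mass is conserved for almost every time.

Our main result removes the restriction on the dimension and requires only finite mass of the data. The diffusion rates may oscillate or tend to zero. We measure the strength of fragmentation by
\[
b_i=\frac{B_i}{i^2}\sum_{j<i}j(i-j)\beta_{i,j}.
\]
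One always has $b_i\ge B_i/i$. For uniform binary breakage, $\beta_{i,j}=2/(i-1)$, one has $b_i\ge B_i/3$.

\begin{theorem}\label{th:main}
Let $N\ge1$ and $\sigma>0$. Assume \eqref{KF},
\begin{equation}\label{HF}
d^*:=\sup_id_i<\infty,\qquad b_i\ge C_Fi^\sigma\quad(i\ge2)
\end{equation}
for some $C_F>0$, and
\begin{equation}\label{HQ}
a_{i,j}\le\varepsilon_i\,(d_i+d_j)\,i^\sigma j\quad\text{for }i\le j,\qquad\text{where }\varepsilon_i\to0.
\end{equation}
Then for every initial datum with $M<\infty$, system \eqref{sys} has a global conservative solution.

If moreover $\rho_1^{in}\in L^2(\Omega)$ and $\varepsilon_i=O(i^{-\kappa})$ with $0<\kappa<\sigma$, then $\rho_{1+\kappa}\in L^1(\Omega_T)$ for all $T$.
\end{theorem}

Here is what the hypotheses mean for power laws.
\begin{itemize}
\item Under \eqref{power} with $\gamma>1$ we can take $\sigma=\gamma-1$, and $a_{i,j}\le2C_Qi^{\alpha+\beta-1}j$ for $i\le j$. If $C^{-1}i^{-\delta}\le d_i\le C$, then \eqref{HQ} holds as soon as
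\begin{equation}\label{range}
\alpha+\beta+\delta<\gamma.
\end{equation}
For $\delta=0$ this is Breden's condition, now for arbitrary diffusion rates bounded above and below. We leave aside his endpoint $\gamma=1$, which only allows sublinear coagulation.
\item If $b_i\ge B_i/C$, as for uniform binary breakage, we can take $\sigma=\gamma>0$. The condition becomes $\alpha+\beta+\delta<\gamma+1$.
\end{itemize}

The next result shows that the factor $d_i+d_j$ in \eqref{HQ} is needed. When the diffusion rates are of order $i^{-\delta}$, existence can fail if $\varepsilon_i$ tends to infinity instead of zero. For $N\ge3$ the divergence may be arbitrarily slow.

\begin{theorem}\label{th:sharp}
Let $N\ge2$, $\sigma>0$, $\delta\ge0$ and $\theta=\sigma+\delta$. Assume that
\begin{equation}\label{S1}
d_i\le C_0i^{-\delta},\qquad B_i\sum_{j<i}j\beta_{i,j}(j^{-\theta}-i^{-\theta})\le C_0i^{1-\delta},\qquad a_{i,j}\ge r_ij\quad(i\le j),
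\end{equation}
where the numbers $r_i>0$ satisfy
\begin{equation}\label{S2}
r_i\to\infty,\qquad \frac{r_i}{i^{\sigma-\delta}L_i^2}\to\infty,\qquad L_i:=\begin{cases}\log i&\text{if }N=2,\\1&\text{if }N\ge3.\end{cases}
\end{equation}
Then for every $M\in(0,1]$ there is an initial datum of mass $M$ for which \eqref{sys} has no conservative solution on $[0,T]$, for any $T>0$.
\end{theorem}

\begin{itemize}
\item The fragmentation hypothesis in \eqref{S1} implies \eqref{KF}, as one sees by keeping one term of the sum. By the mean value theorem, it holds whenever $b_i\le Ci^\sigma$ and $\beta_{i,j}=0$ for $j<i/3$. Examples are splitting into two nearly equal halves with $B_i=i^\sigma$, and $\beta_{i,i-1}=i/(i-1)$ with $B_i=i^{\sigma+1}$. It also holds for uniform binary breakage with $B_i=i^\sigma$ if $\theta<2$.
\item Take the second example with $\gamma=\sigma+1$, together with $d_i=i^{-\delta}$ and $a_{i,j}=i^{\lambda-1}j+ij^{\lambda-1}$, $1<\lambda\le2$. Theorem \ref{th:main} applies if $\lambda+\delta<\gamma$, and Theorem \ref{th:sharp} applies if $\lambda+\delta>\gamma$. So the bound $\gamma$ in \eqref{range} cannot be increased.
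\item Take $N=3$, $a_{i,j}=ij$, the Stokes--Einstein rates $d_i=i^{-1/3}$, and uniform binary breakage with $B_i=i^\sigma$, $0<\sigma\le2$. Conservative solutions exist for all data if $\sigma>4/3$, and not for all data if $\sigma<4/3$. In the homogeneous model $\sigma>1$ is enough \cite{Cos}.
\end{itemize}

Finally, for convergent diffusion rates, the moment estimates of \cite{Bre} hold in every dimension. Moments are even created from finite mass alone.

\begin{theorem}\label{th:moments}
Let $N\ge1$ and $\sigma>0$. Assume \eqref{KF}, \eqref{HF}, $d_i\to d_\infty>0$, and $a_{i,j}\le Ci^{\lambda-1}j$ for $i\le j$, where $1\le\lambda<\sigma+1$. Let $M<\infty$. Then the solution constructed in Theorem \ref{th:main} has mass $M$ at every time, and
\[
\sup_{\tau\le t\le T}\IO\rho_l(t)<\infty\qquad\text{for all }l>1,\ 0<\tau<T.
\]
If $\rho_1^{in}\in L^p(\Omega)$ for all $p<\infty$ and $\rho_k^{in}\in L^1(\Omega)$ for some $k>1$, then also
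\begin{equation}\label{weighted}
\int_0^Tt^{m-1}\IO\rho_{k+m\sigma}\,dx\,dt<\infty\qquad\text{for all }m\in\N^*,\ T>0.
\end{equation}
\end{theorem}

Some questions remain open. We do not know whether the solutions of Theorem \ref{th:main} always conserve mass at every time, rather than almost every time. The datum in Theorem \ref{th:sharp} has unbounded mass density, and we say nothing about smooth data in that range. When $\delta>0$, we decide neither the case of equality in \eqref{range} nor optimality for $N=1$. When $\delta=0$, both are settled in Remark \ref{rem:crit}.

The main idea is to estimate \emph{sublinear} moments. The superlinear moments used in \cite{Bre} require $L^p$ bounds on $\rho_1$ with large $p$, which is the source of the restrictions there. A sublinear moment is bounded by the mass. Fragmentation increases it at a rate that controls the large clusters, and coagulation decreases it at a rate bounded by a multiple of $\rho_1P$. This last quantity is exactly what the $L^2$ duality estimate controls. Sublinear weights were used in \cite{EMP} in the opposite direction, to prove gelation.

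Section \ref{sec:approx} reduces existence to a bound on the mass of large clusters. Section \ref{sec:dual} proves a duality estimate that needs only finite mass. Theorems \ref{th:main}, \ref{th:sharp} and \ref{th:moments} are proved in Sections \ref{sec:main}, \ref{sec:sharp} and \ref{sec:mom}.

\section{Truncated system and a compactness criterion}\label{sec:approx}

For $n\in\N^*$, replace $a_{i,j}$ by $a_{i,j}\one_{i+j\le n}$ and $c_i^{in}$ by $\one_{i\le n}e^{\Delta/n}c_i^{in}$, and set $c_i^n=0$ for $i>n$. The resulting finite system has a global nonnegative classical solution $c^n$, see \cite{Wrz,Pie}. A superscript $n$ marks the quantities associated with it. For any sequence $(\psi_i)$,
\begin{align}
\sum_ii\psi_iQ_i^n&=-\frac12\sum_{i+j\le n}a_{i,j}c_i^nc_j^n\big[i(\psi_i-\psi_{i+j})+j(\psi_j-\psi_{i+j})\big],\label{wQ}\\
\sum_ii\psi_iF_i^n&=\sum_iB_ic_i^n\sum_{j<i}j\beta_{i,j}(\psi_j-\psi_i).\label{wF}
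\end{align}
In particular $\partial_t\rho_1^n=\Delta P^n$ and $\IO\rho_1^n(t)=\IO\rho_1^n(0)\le M$.

The two statements below follow the inductive $L^1$ method of Lauren\c cot and Mischler \cite{LM}.

\begin{lemma}\label{lem:L1}
Assume \eqref{KF}. For any weak solution on $[0,T]$, and for any $c^n$, the $L^1(\Omega_T)$ norms of $Q_i^\pm$ and $F_i^\pm$ are at most $C_i(1+T)M$. The constant $C_i$ depends only on $i$ and $K_1^F,\dots,K_i^F$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{gain}
Q_i^+\le\frac12\sum_{j<i}Q_j^-,\qquad F_i^+\le K_i^F\rho_1.
\end{equation}
Integrating the $i$-th equation gives $\IT(Q_i^-+F_i^-)\le M+\IT(Q_i^++F_i^+)$. The claim follows by induction on $i$.
\end{proof}

\begin{proposition}\label{prop:comp}
Assume \eqref{KF}, $M<\infty$, $\sup_id_i<\infty$, and $K_i^Q:=\sup_ja_{i,j}/j<\infty$ for all $i$. Suppose that
\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_n\IT\sum_{i\ge R}ic_i^n=0\qquad\text{for every }T.
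\end{equation}
Then there is a global conservative solution $c$ such that, along a subsequence, $c_i^n\to c_i$ in $\mathcal C([0,T];L^1(\Omega))$ for all $i$ and $T$.
\end{proposition}

\begin{proof}
Solutions of the Neumann heat equation whose data and sources are bounded in $L^1$ form a relatively compact subset of $L^1(\Omega_T)$, see \cite{Pie}. By Lemma \ref{lem:L1} and a diagonal extraction, $c_i^n\to c_i$ in $L^1(\Omega_T)$ for all $i$ and $T$. With \eqref{tight} and a further extraction,
\begin{equation}\label{strong}
\sum_ii|c_i^n-c_i|\to0
\end{equation}
in $L^1(\Omega_T)$, almost everywhere, and in $L^1(\Omega)$ for almost every $t$. Hence $F_i^{\pm,n}\to F_i^\pm$ in $L^1(\Omega_T)$ and $Q_i^{\pm,n}\to Q_i^\pm$ almost everywhere.

We show by induction on $i$ that $(Q_i^{-,n})_n$ is uniformly integrable on $\Omega_T$. By \eqref{gain} and the induction hypothesis, $(Q_i^{+,n}+F_i^{+,n})_n$ is uniformly integrable. For $k>0$, test the $i$-th equation with nondecreasing approximations of $\one_{c_i^n>k}$. This gives
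\[
\int_{\{c_i^n>k\}}Q_i^{-,n}\le\IO(c_i^n(0)-k)_++\int_{\{c_i^n>k\}}(Q_i^{+,n}+F_i^{+,n}).
\]
Since $|\{c_i^n>k\}|\le MT/k$ and $c_i^n(0)$ converges in $L^1$, the right-hand side tends to $0$ as $k\to\infty$, uniformly in $n$. On $\{c_i^n\le k\}$ we have $Q_i^{-,n}\le kK_i^Q\rho_1^n$, which is uniformly integrable by \eqref{strong}. This completes the induction.

By Vitali's theorem, $Q_i^{\pm,n}\to Q_i^\pm$ in $L^1(\Omega_T)$. Duhamel's formula then gives the convergence in $\mathcal C([0,T];L^1(\Omega))$, and it passes to the limit. Fatou's lemma gives $\IO\rho_1(t)\le M$ for every $t$. Finally, \eqref{cons} holds for $c^n$ and passes to the limit by \eqref{strong}.
\end{proof}

\section{Weighted duality estimates for data of finite mass}\label{sec:dual}

The duality estimate of Pierre and Schmitt bounds $\IT\rho_1P$ in terms of the $L^2$ or $H^{-1}$ norm of $\rho_1^{in}$. See \cite{Pie,CDF}, and \cite{LP} for related estimates with rough data. Finite mass does not control these norms. We therefore insert a weight, which depends on the potential
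\[
U^n=G\rho_1^n\ge0,\qquad G=(1-\Delta)^{-1}\text{ with Neumann conditions}.
\]

\begin{lemma}\label{lem:dual}
Assume $d_i\le d^*$ for all $i$. Let $\Theta\in\mathcal C^2([0,\infty))$ be concave and nondecreasing, with $\Theta(0)=0$. Then for all $t\ge0$,
\begin{multline*}
\IO\rho_1^n\Theta(U^n)(t)+\int_0^t\!\IO\Big(2\Theta'(U^n)\rho_1^nP^n+|\Theta''(U^n)|P^n|\nabla U^n|^2\Big)\\
\le e^{2d^*t}\IO\rho_1^n\Theta(U^n)(0).
\end{multline*}
\end{lemma}

\begin{proof}
Write $\rho,P,U$ for $\rho_1^n,P^n,U^n$. Since $0\le P\le d^*\rho$ and $G$ preserves positivity,
\begin{equation}\label{pot}
\partial_tU=GP-P,\qquad\Delta U=U-\rho,\qquad0\le GP\le d^*U.
\end{equation}
Both $P$ and $\Theta(U)$ satisfy the Neumann condition. Therefore
\begin{align*}
\frac d{dt}\IO\rho\,\Theta(U)&=\IO P\,\Delta[\Theta(U)]+\IO\rho\,\Theta'(U)(GP-P)\\
&=-2\IO\Theta'(U)\rho P+\IO\Theta''(U)P|\nabla U|^2+\IO\Theta'(U)(PU+\rho\,GP).
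\end{align*}
Concavity gives $U\Theta'(U)\le\Theta(U)$, so the last integral is at most $2d^*\IO\rho\,\Theta(U)$. We conclude by Gronwall's lemma.
\end{proof}

The choice $\Theta(s)=s$ is the classical estimate. A bounded $\Theta$ gives the following substitute.

\begin{proposition}\label{prop:weight}
Assume $d_i\le d^*$ and $M<\infty$. For $A\ge1$, set $w_A^n=A^2/(A+U^n)^2\in(0,1]$. There is $C=C(d^*,T,M)$ such that
\begin{equation}\label{w1}
\IT w_A^n\rho_1^nP^n\le CA,\qquad\IT\big(\rho_1^n|\partial_tw_A^n|+P^n|\Delta w_A^n|\big)\le C.
\end{equation}
Moreover,
\begin{equation}\label{w2}
\lim_{A\to\infty}\sup_n\IT(1-w_A^n)\rho_1^n=0.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:dual} with $\Theta(s)=s/(A+s)$. Its right-hand side is at most $e^{2d^*T}M$. The function $w(s)=A^2/(A+s)^2$ satisfies
\[
w=A\Theta',\qquad|w'|\le2\Theta',\qquad|w''|\le3|\Theta''|,\qquad1-w\le2\Theta.
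\]
The first identity gives the first bound in \eqref{w1}. By \eqref{pot} and $s\Theta'(s)\le1$,
\[
\rho\,|\partial_t[w(U)]|+P\,|\Delta[w(U)]|\le4\Theta'(U)\rho P+3|\Theta''(U)|P|\nabla U|^2+4d^*\rho,
\]
which gives the second.

For \eqref{w2}, we use $\rho\,\Theta(U)\le(\rho-\sqrt A)_++U/\sqrt A$ at time $0$. We have $\IO U^n\le M$ and $\rho_1^n(0)\le e^{\Delta/n}\rho_1^{in}$. Lemma \ref{lem:dual} and Jensen's inequality then yield
\[
\IT(1-w_A^n)\rho_1^n\le2Te^{2d^*T}\Big(\IO(\rho_1^{in}-\sqrt A)_++\frac M{\sqrt A}\Big),
\]
which tends to $0$ as $A\to\infty$.
\end{proof}

\section{Sublinear moments and absence of gelation}\label{sec:main}

We first bound the amount of a sublinear moment that fragmentation can produce.

\begin{lemma}\label{lem:sub}
Assume \eqref{HQ}. Let $\psi_i\in(0,1]$ be nonincreasing, with $i^\sigma\psi_i$ nondecreasing. Let $w\in\mathcal C^{1,2}(\overline{\Omega_T})$ take values in $[0,1]$ and satisfy the Neumann condition. Then
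\[
\IT w\sum_ii\psi_iF_i^n\le M+\IT\big(\rho_1^n|\partial_tw|+P^n|\Delta w|\big)+2(1+\sigma)\sup_i(\varepsilon_ii^\sigma\psi_i)\IT w\rho_1^nP^n.
\]
\end{lemma}

\begin{proof}
Let $i\le j$. Since $\psi_{i+j}\ge\psi_j(1+i/j)^{-\sigma}\ge\psi_j(1-\sigma i/j)$, the bracket in \eqref{wQ} lies between $0$ and $i\psi_i+\sigma i\psi_j\le(1+\sigma)i\psi_i$. By symmetry and \eqref{HQ},
\begin{align*}
-\sum_ii\psi_iQ_i^n&\le(1+\sigma)\sum_{i\le j}\varepsilon_ii^\sigma\psi_i\,(d_i+d_j)\,ic_i^n\,jc_j^n\\
&\le2(1+\sigma)\sup_i(\varepsilon_ii^\sigma\psi_i)\,\rho_1^nP^n.
\end{align*}
Now integrate in time the identity
\[
\frac d{dt}\IO w\sum_ii\psi_ic_i^n=\IO w\sum_ii\psi_i(Q_i^n+F_i^n)+\IO\sum_ii\psi_ic_i^n(\partial_tw+d_i\Delta w),
\]
and use $0\le\IO w\sum_ii\psi_ic_i^n\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assumption \eqref{HQ} gives $K_i^Q<\infty$. By Proposition \ref{prop:comp}, existence will follow from \eqref{tight}.

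Fix $R\ge1$ and take $\psi_i=\min(1,(R/i)^\sigma)$. Let $i\ge2R$, $j<i$ and $j'=\max(j,R)$. Then
\[
\frac{\psi_j-\psi_i}{\psi_i}=\Big(\frac i{j'}\Big)^\sigma-1\ge\sigma\,\frac{i-j'}i\ge\frac\sigma2\,\frac{i-j}i.
\]
All terms in \eqref{wF} are nonnegative, so \eqref{HF} gives
\[
\sum_ii\psi_iF_i^n\ge\frac\sigma2\sum_{i\ge2R}i\psi_ib_ic_i^n\ge\frac{\sigma C_F}2R^\sigma\sum_{i\ge2R}ic_i^n.
\]
On the other hand, $\sup_i\varepsilon_ii^\sigma\psi_i=R^\sigma\bar\varepsilon_R$, where
\[
\bar\varepsilon_R=\sup_i\varepsilon_i\min(1,i/R)^\sigma\to0\qquad\text{as }R\to\infty.
\]
Apply Lemma \ref{lem:sub} with $w=w_A^n$, use \eqref{w1}, and divide by $R^\sigma$. We obtain
\[
\IT\sum_{i\ge2R}ic_i^n\le C\big(R^{-\sigma}+A\bar\varepsilon_R\big)+\IT(1-w_A^n)\rho_1^n,
\]
with $C$ independent of $n$, $R$ and $A$. Take the supremum over $n$, let $R\to\infty$, and then let $A\to\infty$ using \eqref{w2}. This proves \eqref{tight}.

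Now suppose that $\rho_1^{in}\in L^2(\Omega)$ and $\varepsilon_i=O(i^{-\kappa})$. Lemma \ref{lem:dual} with $\Theta(s)=s$ gives $\IT\rho_1^nP^n\le e^{2d^*T}\|\rho_1^{in}\|_{L^2}^2$. Take $\psi_i=i^{\kappa-\sigma}$. Then $\varepsilon_ii^\sigma\psi_i$ is bounded, and $\psi_j-\psi_i\ge(\sigma-\kappa)\psi_i(i-j)/i$ for $j<i$. Hence
\[
\sum_ii\psi_iF_i^n\ge(\sigma-\kappa)C_F(\rho_{1+\kappa}^n-c_1^n).
\]
Lemma \ref{lem:sub} with $w=1$ bounds $\rho_{1+\kappa}^n$ in $L^1(\Omega_T)$, and Fatou's lemma concludes the proof.
\end{proof}

\section{Gelation above the threshold}\label{sec:sharp}

The datum in Theorem \ref{th:sharp} is a sum of layers. Each layer consists of very large clusters placed in a fine array of small cubes. In a conservative solution, coagulation keeps these clusters large, so they hardly move. Like the small holes of Cioranescu and Murat \cite{CM}, they then absorb smaller clusters throughout $\Omega$. The combined absorption by all layers will leave too little mass at large finite sizes. Absorption by a thin tail of large clusters is also the mechanism of instantaneous gelation in the homogeneous model \cite{CC}.

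We start with a balance law for large clusters. Given $R\in\N^*$, set
\[
\psi_i=\big(1-(R/i)^\theta\big)_+,\qquad\omega_R=\inf_{i\ge R}r_ii^{\delta-\sigma},
\]
\[
u_R=\sum_ii\psi_ic_i,\qquad P_R=\sum_iid_i\psi_ic_i,\qquad y=\sum_{i\ge R}i^{1-\delta}c_i,
\]
\[
J=\sum_{i,j}ia_{i,j}c_ic_j(\psi_{i+j}-\psi_i)\ge0,\qquad H=\sum_iB_ic_i\sum_{j<i}j\beta_{i,j}(\psi_i-\psi_j)\ge0.
\]

\begin{lemma}\label{lem:tail}
Assume \eqref{S1}, and let $c$ be a conservative solution on $[0,T]$. Then
\begin{gather}
P_R\le C_0y,\qquad H\le C_0R^\theta y,\label{up}\\
J\ge\tfrac12(1-2^{-\theta})\,\omega_RR^\theta y^2,\qquad J\ge u_R\sum_{i\le R}ir_ic_i.\label{low}
\end{gather}
Moreover $J,H\in L^1(\Omega_T)$. For almost every $t$ and all $\varphi$ as in \eqref{cons},
\begin{equation}\label{bal}
\IO u_R(t)\varphi=\IO u_R(0)\varphi+\int_0^t\!\IO\big(P_R\Delta\varphi+(J-H)\varphi\big).
\end{equation}
\end{lemma}

\begin{proof}
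Only sizes $i>R$ contribute to $P_R$ and $H$. For these, $\psi_i-\psi_j\le R^\theta(j^{-\theta}-i^{-\theta})$ for all $j<i$, and \eqref{up} follows. In particular $H\in L^1(\Omega_T)$.

For $R\le i\le j$ we have $\psi_{i+j}-\psi_i\ge(1-2^{-\theta})(R/i)^\theta$. Hence
\[
ia_{i,j}(\psi_{i+j}-\psi_i)\ge(1-2^{-\theta})\omega_RR^\theta i^{1-2\delta}j\ge(1-2^{-\theta})\omega_RR^\theta(ij)^{1-\delta}.
\]
For $i\le R<j$ we have $\psi_{i+j}-\psi_i\ge\psi_j$. These two facts give \eqref{low}.

For $m\ge1$, one has $\sum_{i\le m}i(Q_i+F_i)=H_m-J_m$, where
\[
J_m=\sum_{i\le m<i+j}ia_{i,j}c_ic_j,\qquad H_m=\sum_{j\le m<i}j\beta_{i,j}B_ic_i
\]
are integrable. Subtract from \eqref{cons} the first $m$ equations of \eqref{sys}, the $i$-th one being tested with $i\varphi$. This gives \eqref{bal} with $\sum_{i>m}ic_i$, $\sum_{i>m}id_ic_i$, $J_m$, $H_m$ in place of $u_R$, $P_R$, $J$, $H$. Multiply by $\psi_{m+1}-\psi_m\ge0$ and sum over $m$. For $\varphi=1$, monotone convergence shows that $J\in L^1(\Omega_T)$. Dominated convergence then gives \eqref{bal} for every $\varphi$.
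\end{proof}

\begin{remark}\label{rem:crit}
The condition $\varepsilon_i\to0$ in \eqref{HQ} cannot be replaced by boundedness, in any dimension. Indeed, assume \eqref{S1} with $\delta=0$ and $r_i=i^\sigma$. For $R=1$ we have $y=\rho_1$. Then \eqref{bal} with $\varphi=1$ and the Cauchy--Schwarz inequality give, for almost every $t$,
\[
M\ge t\Big(\frac{1-2^{-\sigma}}{2|\Omega|}M^2-C_0M\Big).
\]
So no global conservative solution exists when $M$ is large. This is the usual argument for gelation at large mass \cite{EMP,ELMP}.
\end{remark}

We now assume all the hypotheses of Theorem \ref{th:sharp} and define the arrays. In the rest of this section, constants depend only on $\Omega$ and on the coefficients, and also on $i$ when written $C_i$. For large $R$, set
\[
\ell=R^{-\theta/2},\qquad\Lambda=L_R\min(\omega_R,\ell^{-1})^{1/2},\qquad h=\Big(\frac{\ell^{N-2}}\Lambda\Big)^{1/N},\qquad\eta=\Big(\frac\Lambda{\omega_R}\Big)^{1/2}.
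\]
By \eqref{S2}, $\min(\omega_R,\ell^{-1})/L_R^2\to\infty$. Therefore, as $R\to\infty$,
\begin{equation}\label{scales}
L_R^2/\Lambda\to0,\qquad\eta\to0,\qquad h\to0,\qquad(\ell/h)^N=\Lambda\ell^2\to0.
\end{equation}
Consider the closed cubes of the grid $h\mathbb Z^N$ that lie in $\Omega$. They cover $\Omega$ up to a set of measure $O(h)$. For $k=1,2,3$, let $E_R^k$ be the union of the concentric open cubes of side $k\ell$. Its measure is comparable to $\Lambda\ell^2$. We write $\langle f\rangle_E$ for the mean of $f$ on $E$.

\begin{lemma}\label{lem:mean}
For $R$ large and $g\in H^1(\Omega)$ with $0\le g\le1$,
\[
\big|\langle g^2\rangle_{E_R^1}-\langle g^2\rangle_\Omega\big|\le C\big(h+L_R\Lambda^{-1/2}\|\nabla g\|_{L^2(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a grid cube. Join its central cube to $\Gamma$ by concentric cubes of sides $\ell,2\ell,4\ell,\dots,h$, the last ratio being at most $2$. By Poincar\'e's inequality, the means of $g^2$ on the cube of side $s$ and on the next one differ by at most $Cs^{1-N/2}\|\nabla g\|_{L^2(\Gamma)}$. These differences add up to at most $CL_R\ell^{1-N/2}\|\nabla g\|_{L^2(\Gamma)}$.

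The number of grid cubes is comparable to $h^{-N}$. Average over them, and use the Cauchy--Schwarz inequality together with $\ell^{1-N/2}h^{N/2}=\Lambda^{-1/2}$. The uncovered part of $\Omega$ contributes $O(h)$.
\end{proof}

The next proposition says that a layer persists, and that it absorbs small clusters.

\begin{proposition}\label{prop:layer}
There are positive numbers $e_R\to0$ and integers $R_0$ and $R^*(I)$, $I\in\N^*$, with the following property. Let $T,M,\mu\in(0,1]$ and $R\ge R_0$. Let $c$ be a conservative solution on $[0,T]$ of mass $M$ such that
\[
u_R(0)\ge f:=\mu\,\one_{E_R^1}/|E_R^1|.
\]
Then
\begin{equation}\label{persist}
\IT u_R\ge T(\mu-e_R).
\end{equation}
If in addition $R\ge R^*(I)$, then
\begin{equation}\label{absorb}
\mu\IT\sum_{i\le I}ir_ic_i\le3|\Omega|.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\xi\in\mathcal C_c^\infty(E_R^3)$ equal to $1$ on $E_R^2$, and $\zeta\in\mathcal C_c^\infty(E_R^2)$ equal to $1$ on $E_R^1$. We take both with values in $[0,1]$, and with derivatives of order $k\le2$ bounded by $C\ell^{-k}$. Then
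\[
|\Delta(\xi^4)|\le C\ell^{-2}\xi^2,\qquad\IO|\nabla\zeta|^2\le C\Lambda.
\]

\emph{Step 1: $H$ and $P_R$ are small on the array.} Let $Z=\IT\xi^4J<\infty$. Since $R^\theta=\ell^{-2}$, the Cauchy--Schwarz inequality and \eqref{low} give
\[
\ell^{-2}\IT\xi^2y\le\big(\ell^{-2}|E_R^3|\big)^{1/2}\Big(\ell^{-2}\IT\xi^4y^2\Big)^{1/2}\le C\eta Z^{1/2}.
\]
Take $\varphi=\xi^4$ in \eqref{bal}, use \eqref{up}, and let $t\to T$. We get $Z\le1+C\eta Z^{1/2}$. For $R$ large, it follows that
\begin{equation}\label{small}
Z\le2,\qquad\int_0^T\!\!\int_{E_R^2}H\le C\eta,\qquad\int_0^T\langle P_R\rangle_{E_R^1}\le\frac{C\eta}\Lambda.
\end{equation}

\emph{Step 2: a lower bound on $u_R$.} Fix a time $t$ at which \eqref{bal} holds, and let $W=\int_0^tP_R\ge0$. By \eqref{bal}, $\Delta W\in L^1(\Omega)$ and
\[
-\Delta W\ge f-u_R(t)-\int_0^tH.
\]
Let $z>0$, and let $v\in H^1(\Omega)$ have compact support and values in $[0,1]$. We use Picone's inequality
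\[
\IO\frac{v^2}{W+z}\,(-\Delta W)\le\IO|\nabla v|^2.
\]
For smooth $W$, it follows by integrating by parts and completing the square. For our $W$ it follows by mollification, since $\Delta W\in L^1$ and $1/(W+z)$ is bounded. Now $1-W/z\le z/(W+z)\le1$, so
\[
\IO v^2f\le\IO v^2u_R(t)+\frac1z\IO fW+\IO v^2\int_0^tH+z\IO|\nabla v|^2.
\]
Take $z=\eta^{1/2}/\Lambda$ and $v=\zeta g$, where $g\in H^1(\Omega)$ and $0\le g\le1$. By \eqref{small}, the last three terms add up to at most $C\eta^{1/2}(1+\|\nabla g\|_{L^2}^2)$. Using Lemma \ref{lem:mean} and $\zeta^2\le\xi^4$, we obtain, for almost every $t$ and all such $g$,
\begin{equation}\label{form}
\frac\mu{|\Omega|}\IO g^2\le\IO\xi^4g^2u_R(t)+e_R\Big(1+\IO|\nabla g|^2\Big).
\end{equation}
Here $e_R=C(\eta^{1/2}+h+L_R\Lambda^{-1/2})$, which tends to $0$ by \eqref{scales}. We fix $R_0$ so that all the above holds, and $e_R\le1$, for $R\ge R_0$. The choice $g=1$ gives \eqref{persist}.

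\emph{Step 3: absorption.} Fix $i$ and let $k\ge1$. Lemma \ref{lem:L1} applies because \eqref{S1} implies \eqref{KF}. It gives
\[
\IT c_i^2\le C_i,\qquad\IT|\nabla\min(c_i,k)|^2\le C_ik.
\]
The first bound holds because $ir_ic_i^2\le Q_i^-$. The second is the standard estimate
\[
d_i\IT|\nabla\min(c_i,k)|^2\le k\big(\|c_i^{in}\|_{L^1(\Omega)}+\|Q_i+F_i\|_{L^1(\Omega_T)}\big),
\]
obtained by smoothing the datum and the source, and testing the heat equation with the solution truncated at $\pm k$.

Set
\[
g=k^{-1/2}\big(\min(c_i,k)^{1/2}-k^{-1/2}\big)_+\in[0,1].
\]
This is a $\frac12$-Lipschitz function of $\min(c_i,k)$, and
\[
c_i-\frac{c_i^2}k-2\Big(\frac{c_i}k\Big)^{1/2}\le kg^2\le c_i.
\]
Insert $g(t)$ in \eqref{form}, multiply by $k$ and integrate in time. This yields
\[
\frac\mu{|\Omega|}\IT c_i\le\IT\xi^4u_Rc_i+C_i\big(k^{-1/2}+k^2e_R\big).
\]
Choose $k=e_R^{-2/5}$, multiply by $ir_i$ and sum over $i\le I$. If $R\ge I$, then \eqref{low} and \eqref{small} give
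\[
\frac\mu{|\Omega|}\IT\sum_{i\le I}ir_ic_i\le2+2e_R^{1/5}\sum_{i\le I}ir_iC_i.
\]
The right-hand side does not depend on $c$, $T$, $M$ or $\mu$, and it is at most $3$ for $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\mu_n=2^{-n-1}M$ for $n\ge1$. Choose integers $R_0\le R_1<R_2<\cdots$ such that
\[
e_{R_n}\le\mu_n/2,\qquad r_i\ge8^n\ \text{ for }i>R_n,\qquad R_{n+1}\ge R^*(R_n).
\]
Choose sizes $s_1<s_2<\cdots$ with $(R_n/s_n)^\theta\le1/2$. Define the datum by
\[
s_nc_{s_n}^{in}=2\mu_n\,\one_{E_{R_n}^1}/|E_{R_n}^1|,
\]
and $c_i^{in}=0$ for all other sizes. Its mass is $M$.

Suppose that $c$ is a conservative solution on $[0,T]$. We may assume $T\le1$. Proposition \ref{prop:layer} applies with $(R,\mu)=(R_n,\mu_n)$ for every $n$. By \eqref{absorb} with $R=R_{m+2}$ and $I=R_{m+1}$,
\[
\IT\sum_{R_m<i\le R_{m+1}}ic_i\le\frac{3|\Omega|}{8^m\mu_{m+2}}=\frac{24|\Omega|}M\,4^{-m}.
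\]
Sum over $m\ge n$ and compare with \eqref{persist}:
\[
2^{-n-2}MT\le\IT u_{R_n}\le\IT\sum_{i>R_n}ic_i\le\frac{32|\Omega|}M\,4^{-n}.
\]
This is false for large $n$.
\end{proof}

\section{Creation of moments in every dimension}\label{sec:mom}

In \cite{Bre}, the restriction $N\le2$ comes from an $L^\infty$ bound on the small clusters. An $L^p$ bound is enough, and it follows from the classical argument for triangular reaction-diffusion systems, see \cite{Pie}. The splitting into small and large sizes is taken from \cite{BDF,Bre}.

\begin{proposition}\label{prop:Lp}
Assume \eqref{KF} and $d_i\to d_\infty\in(0,\infty)$. Let $1\le q\le p$ with $1<p<q(N+2)/N$. Then
\[
\|\rho_1^n\|_{L^p((s,s+T)\times\Omega)}\le C\|\rho_1^n(s)\|_{L^q(\Omega)},
\]
where $C$ is independent of $n$ and of $s\ge0$.
\end{proposition}

\begin{proof}
We may take $s=0$, and we drop the index $n$. Let $S_df(t)=\int_0^te^{(t-\tau)d\Delta}f(\tau)\,d\tau$. We use maximal regularity and the $L^q$--$L^p$ smoothing of the heat semigroup. For $t\le T$ they give
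\[
\|\Delta S_df\|_{L^p(\Omega_t)}\le C_d\|f\|_{L^p(\Omega_t)},\qquad\|e^{\tau d\Delta}f_0\|_{L^p(\Omega_t)}\le C_d\|f_0\|_{L^q(\Omega)}.
\]
The second bound uses $p<q(N+2)/N$. Set
\[
X(t)=\|\rho_1\|_{L^p(\Omega_t)}^p,\qquad Y(t)=\|\rho_1(0)\|_{L^q}^p+\int_0^tX,\qquad V_m=\sum_{i\le m}ic_i.
\]
By H\"older's inequality in time, $\|S_d\rho_1\|_{L^p(\Omega_t)}^p\le T^{p-1}Y(t)$.

We have $\sum_{i\le m}iQ_i\le0$ by \eqref{wQ}, and $\sum_{i\le m}iF_i\le C_m\rho_1$ by \eqref{KF}. The comparison principle gives
\[
0\le V_m\le e^{td_m\Delta}\rho_1(0)+C_mS_{d_m}\rho_1+\Delta S_{d_m}\sum_{i<m}(d_i-d_m)ic_i.
\]
By induction on $m$, $\|V_m\|_{L^p(\Omega_t)}^p\le C_mY(t)$.

Next, the equation $\partial_t\rho_1=\Delta P$ can be written
\[
\rho_1=e^{td_\infty\Delta}\rho_1(0)+\Delta S_{d_\infty}\sum_i(d_i-d_\infty)ic_i.
\]
Choose $m$ with $C_{d_\infty}\sup_{i>m}|d_i-d_\infty|\le1/2$. In $L^p(\Omega_t)$, the contribution of the sizes $i>m$ is absorbed by the left-hand side, and that of the other sizes is controlled by $V_m$. Hence $X\le CY$, and Gronwall's lemma concludes the proof.
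\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moments}]
Condition \eqref{HQ} holds with $\varepsilon_i=Ci^{\lambda-1-\sigma}$, so Theorem \ref{th:main} applies.

If $(\rho_1^n)$ is bounded in $L^q((\tau,2\tau)\times\Omega)$, then $\|\rho_1^n(s_n)\|_{L^q}$ is bounded for suitable times $s_n\in(\tau,2\tau)$. Start from $q=1$ and apply Proposition \ref{prop:Lp} finitely many times. We find that $(\rho_1^n)$ is bounded in $L^p((\tau,T)\times\Omega)$ for all $p<\infty$ and $0<\tau<T$. If $\rho_1^{in}\in L^p(\Omega)$, the choice $q=p$ gives this bound also for $\tau=0$.

We now estimate the moments as in \cite{Bre}. Let $l>1$. We have
\begin{align*}
(i+j)^l-i^l-j^l&\le l\,i\,(2j)^{l-1}&&(i\le j),\\
i^{l-1}-j^{l-1}&\ge\min(1,l-1)\,i^{l-2}(i-j)&&(j<i).
\end{align*}
So \eqref{wQ} and \eqref{wF} with $\psi_i=i^{l-1}$ give
\[
\frac d{dt}\IO\rho_l^n+2\nu_l\IO\rho_{l+\sigma}^n\le C\IO\big(\rho_\lambda^n\rho_l^n+\rho_1^n\big),\qquad\nu_l=\tfrac12C_F\min(1,l-1).
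\]
By H\"older's inequality, $\rho_\lambda^n\rho_l^n\le(\rho_1^n)^{2-\vartheta}(\rho_{l+\sigma}^n)^\vartheta$ with $\vartheta=\frac{\lambda+l-2}{\sigma+l-1}<1$. Young's inequality then yields
\begin{equation}\label{mom}
\frac d{dt}\IO\rho_l^n+\nu_l\IO\rho_{l+\sigma}^n\le C\IO\big(1+(\rho_1^n)^p\big),\qquad p=\frac{2-\vartheta}{1-\vartheta}.
\end{equation}

Let $a=1+(l-1)/\sigma$. For $s\ge0$ we have $as^{a-1}i^l\le\nu_ls^ai^{l+\sigma}+Ci$, as one sees by separating the cases $si^\sigma\ge a/\nu_l$ and $si^\sigma<a/\nu_l$. Multiplying \eqref{mom} by $(t-\tau/2)^a$, we get, for $\tau/2\le t\le T$,
\[
\frac d{dt}\Big[(t-\tau/2)^a\IO\rho_l^n\Big]\le C\IO\big(1+(\rho_1^n)^p\big).
\]
Hence $\IO\rho_l^n(t)$ is bounded uniformly in $n$ and $t\in[\tau,T]$. Fatou's lemma gives the same bound for $\rho_l$. Since $c_i^n(t)\to c_i(t)$ in $L^1(\Omega)$ for every $t$, the bound for $l=2$ also gives $\IO\rho_1(t)=\lim_n\IO\rho_1^n(t)=M$ for every $t>0$.

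Under the additional assumptions on the data, the right-hand side of \eqref{mom} is bounded in $L^1(0,T)$ for every $l$. Integrating \eqref{mom} with $l=k$ bounds $\IT\rho_{k+\sigma}^n$. Taking $l=k+m\sigma$, multiplying by $t^m$ and integrating gives
\[
\nu_l\int_0^Tt^m\IO\rho_{k+(m+1)\sigma}^n\le m\int_0^Tt^{m-1}\IO\rho_{k+m\sigma}^n+C.
\]
Induction on $m$ and Fatou's lemma prove \eqref{weighted}.
\end{proof}

\end{document}
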